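\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof}: }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Null energy condition violation and superluminal travel\\
through massive bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spacetimes that are Kerr--Newman outside a world tube of
radius $R$. The interior may be strongly curved and time dependent, and
need have no symmetry. We prove that, under the null energy condition, no
signal between exterior events is faster than light in the flat metric
defined by Boyer--Lindquist coordinates. The generic condition is not
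used. Naked singularities are excluded, but closed timelike curves are
allowed, provided that they do not pass through every exterior event.
The bound also holds for time-dependent exteriors sufficiently close to a
weak Schwarzschild field.

For a Schwarzschild exterior of mass $M$ we prove a definite delay. To
first order in $M$ it is the Shapiro delay of a grazing ray, which is
optimal. Fastest null geodesics with both endpoints beyond $20R^2/M$
never enter the tube. This makes the Gao--Wald theorem explicit in this
setting, with a radius of optimal order.
\end{abstract}

\section{Introduction}

General relativity fixes the speed of light locally, but it allows the
duration of a journey to be changed by altering the geometry along the
way. The warp drive \cite{Alcubierre} and the Krasnikov tube
\cite{Krasnikov,Everett} do this at the cost of violating the null energy
condition (NEC), $T_{\mu\nu}k^\mu k^\nu\geq0$ for null $k^\mu$, and
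therefore also the weak energy condition (WEC). Such violations have been
established for wide families of warp metrics \cite{SSV,BBV}. Attention
has since turned to configurations of positive mass \cite{BM,Fuchs}.

The basic general result is Olum's theorem \cite{Olum}, which is the
centre of the analysis of Lobo and Crawford \cite{LC}. A path that reaches
a destination surface before all its neighbours, and on which the generic
condition holds, must encounter a violation of the NEC. The theorem
assumes such a best path and gives no bound on travel times. Its
hypotheses may fail for warp drives \cite{SS}, and both \cite{Olum} and
\cite{LC} leave open an extension to spacetimes with closed timelike
curves (CTCs). Olum also treated generic modifications of Minkowski
spacetime confined to a world tube. As Gao and Wald remarked \cite{GW},
that setting cannot describe ordinary matter, because the total mass
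vanishes.

Less is known when the mass is positive. Visser, Bassett and Liberati
\cite{VBL} showed that the NEC narrows the light cones in linearized
gravity, in the Lorenz gauge. Gao and Wald \cite{GW}, in work related to
\cite{PSW}, proved under the NEC, null completeness and the generic
condition that fastest null geodesics with sufficiently remote endpoints
avoid a given compact set. They stressed that their proof gives little
control over how remote the endpoints must be; see \cite{BCLMT} for a
recent discussion. The closest result to ours is due to Cabrera Palmer
and Marolf \cite{CM}. They proved that, under the WEC, the Killing travel
time in a static, spherically symmetric spacetime is at least the
Euclidean distance. Both symmetries are needed along the whole path. On
the other hand, Krasnikov \cite{Krasnikov2} exhibited a time-dependent
interior obeying the WEC, with a Schwarzschild exterior, whose crossing
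time decreases as it evolves.

This work shows that there is a limit to what any such interior can
achieve. Times and distances will be defined by the exterior field alone,
so no choice of gauge inside the body is involved. Section~2 contains the
main computation: every subluminally tilted plane section of a
Boyer--Lindquist tube is untrapped. Section~3 derives the speed limit
(Theorem~\ref{main}), extends it to exteriors without symmetry
(Theorem~\ref{stable}), and bounds the exotic matter needed to break it
(Theorem~\ref{anec}). Section~4 obtains the Shapiro delay as a lower bound
(Theorem~\ref{delay}) and an explicit Gao--Wald radius
(Theorem~\ref{radius}).

The focusing argument that we use between two surfaces is known. It is
that of Olum and of topological censorship at a finite boundary
\cite{Galloway96}, in particular Proposition~3.3 of Chru\'sciel, Galloway
and Solis \cite{CGS}. Generators without endpoints are handled in the
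spirit of Tipler and Hawking \cite{Tipler,Hawking}. The new ingredient is
the construction of tilted surfaces, which turns this argument into
bounds on travel times.

\section{Exterior basics}

Spacetime is smooth, time oriented and four dimensional, and $G=c=1$. It
contains a closed region $\E$, the {\it exterior}, with coordinates
$t\in\mathbb{R}$, $r\geq R$, $(\vartheta,\phi)\in S^2$. The boundary of
$\E$ is the timelike {\it tube} $\B=\{r=R\}$. We call the rest of
spacetime the {\it body}; its topology is arbitrary. A {\it signal} is a
future-directed causal curve with both endpoints in $\E$.

Except in Section~\ref{sec:stable}, the exterior is Kerr--Newman. We write
its metric as
\begin{equation}\label{metric}
g=-dt^2+d\X^2+\frac{D}{\Sigma}\,(dt-a\sin^2\!\vartheta\,d\phi)^2
+\frac{D\Sigma}{s^2\Delta}\,dr^2 ,
\end{equation}
where
\begin{gather*}
s^2=r^2+a^2,\qquad \Sigma=r^2+a^2\cos^2\vartheta,\qquad
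D=2Mr-Q^2,\qquad \Delta=s^2-D,\\
\X=(s\sin\vartheta\cos\phi,\;s\sin\vartheta\sin\phi,\;r\cos\vartheta).
\end{gather*}
We assume
\begin{equation}\label{range}
R>0,\qquad Q^2\leq 2MR,\qquad \Delta>0\ \hbox{ for } r\geq R .
\end{equation}
Thus $D\geq0$ on $\E$. The tube may cut through an ergoregion, $|a|$ may
exceed $M$, and the flat case $M=0$ is included. For $p,q\in\E$ put
\[
T=t_q-t_p,\qquad L=|\X_q-\X_p| .
\]
A signal from $p$ to $q$ is {\it superluminal} if $T<L$.

The vector $V=s^2\partial_t+a\partial_\phi$ has norm $-\Delta\Sigma$ and
is taken to be future directed. A curve with tangent close to $V$ can move
slowly to $\B$, and then to any position on it in the corotating angles
$(\vartheta,\phi-at/s^2)$. This gives two elementary properties.
\begin{itemize}
\item[(P1)] Every point of $\B$ lies on a timelike curve in $\B$ along
which $t$ increases through all real values.
\item[(P2)] For $p\in\E$, the set $I^+(p)$ contains all sufficiently late
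points of $\B$, and $I^-(p)$ contains all sufficiently early ones.
\end{itemize}

\subsection{Travel outside the tube}

Consider a future-directed causal curve in $\E$, and let $d\ell=|d\X|$. By
(\ref{metric}), $dt\geq d\ell\geq s\sin\vartheta\,|d\phi|$, so that
$dt-a\sin^2\!\vartheta\,d\phi\geq(1-|a|/s)\,dt$. Use $\Delta\leq s^2$ and
the arithmetic--geometric mean inequality in the last two terms of
(\ref{metric}). The result is
\[
2\,dt\,(dt-d\ell)\geq dt^2-d\ell^2\geq
\frac{2D}{s^2}\Big(1-\frac{|a|}{s}\Big)dt\,|dr| .
\]
Therefore
\begin{equation}\label{outside}
dt\geq d\ell+|d\tau|,\qquad
\tau(r)=\int_R^r\frac{D}{s^2}\Big(1-\frac{|a|}{s}\Big)dr\geq0 .
\end{equation}
For Schwarzschild, $\tau=2M\ln(r/R)$. In particular, a superluminal signal
must enter the body.

\subsection{The expansion of a cut}

A {\it cut} is a spacelike section $t=c+f(\vartheta,\phi)$ of $\B$. It has
an outgoing and an ingoing future null normal, $k_+$ and $k_-$, which we
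normalize by $g(k_\pm,\partial_t)=-1$. The cut is {\it untrapped} if their
expansions satisfy $\theta_-<0<\theta_+$ everywhere.

In this section $\nabla$, $\dv$ and the norm of an angular vector refer to
the unit sphere. Given a function $\Phi(r,\vartheta,\phi)$, define
\[
P=s^2-a\Phi_\phi,\qquad A=a\partial_\phi-\nabla\Phi,\qquad K=|A|^2 .
\]
For $u=t-\Phi$, the separated form of the inverse metric \cite{Carter}
reads
\begin{equation}\label{inverse}
\Sigma\,g^{\mu\nu}u_\mu u_\nu=\Delta\Phi_r^2-\frac{P^2}{\Delta}+K .
\end{equation}

\begin{lemma}\label{expansion}
Evaluate $P$, $A$, $K$ at $r=R$ with $\Phi=f$, and suppose that $P>0$ and
$w^2:=P^2-\Delta K>0$, with $w>0$. Then
\begin{equation}\label{theta}
\theta_\pm=\frac{\pm wC-H}{\Sigma w^2},
\end{equation}
where
\begin{equation}\label{CH}
C=R(2P-K)+MK,\qquad
H=a(KP_\phi-PK_\phi)+\tfrac12\Delta\,A(K)+w^2\dv A .
\end{equation}
\end{lemma}

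\begin{proof}
Put $W=\Delta\Phi_r$. The eikonal equation for $u$ is $W^2=P^2-\Delta K$.
As $w>0$, it has two solutions near $\B$ with $\Phi=f$ on $\B$, and they
have $W=\pm w$ there. The vectors $-g^{\mu\nu}u_\nu$ are affinely
parametrized null geodesic fields extending $k_\pm$. Their spatial part is
$\Sigma^{-1}[W\partial_r+(aP/\Delta)\partial_\phi-A]$. Since
$\sqrt{-g}=\Sigma\sin\vartheta$, their divergence $\theta$ satisfies
\[
\Sigma\theta=W_r+aP_\phi/\Delta-\dv A .
\]
We have $P_r=2r-aW_\phi/\Delta$, $K_r=-2A(W)/\Delta$ and
$\Delta_r=2(r-M)$. The radial derivative of the eikonal equation is thus
\[
WW_r=C-\frac{aP}{\Delta}W_\phi+A(W).
\]
Multiply by $W$ and substitute $W^2=P^2-\Delta K$ in the angular
derivatives. This yields
\[
\Sigma w^2\theta=WC-aKP_\phi+\tfrac12aPK_\phi+PA(P)
-\tfrac12\Delta A(K)-w^2\dv A .
\]
Finally, $A(P)=-a\langle A,\nabla\Phi_\phi\rangle=\tfrac12aK_\phi$.
\end{proof}

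\subsection{Tilted cuts are untrapped}

A {\it barrier} is a smooth function $u=t-\Phi(r,\vartheta,\phi)$ on $\E$
which has timelike gradient, increases to the future, and whose cuts
$S_c=\B\cap\{u=c\}$ are all untrapped.

\begin{lemma}\label{tilted}
For every constant vector $\vv$ of length $v<1$, the function
$u=t-\vv\cdot\X$ is a barrier. Its cuts satisfy
\begin{equation}\label{margin}
C>0,\qquad |H|\leq w_0C,\qquad w^2=w_0^2+(1-v^2)s^2\Sigma,
\end{equation}
for some function $w_0\geq0$.
\end{lemma}

\begin{proof}
Write $f=\vv\cdot\X$ and $f_\perp=v_1X_1+v_2X_2$. Then
$f_{\phi\phi}=-f_\perp$, and
\[
y:=s^2f_r=(s^2f-a^2f_\perp)/r .
\]
When $D=0$ the metric is $-dt^2+d\X^2$, in which $du$ has norm $v^2-1$.
Equation (\ref{inverse}) with $\Delta=s^2$ therefore gives the identity
\[
P^2-s^2K=y^2+(1-v^2)s^2\Sigma .
\]
The right side of (\ref{inverse}) increases with $\Delta$, and
$\Delta\leq s^2$. So $du$ is also timelike for $g$. Moreover $V(u)=P>0$,
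because $|f_\phi|\leq s$. The identity gives the last relation in
(\ref{margin}), with
\[
w_0^2=y^2+DK .
\]

On $\B$, the function $f$ is the restriction to the unit sphere of the
linear function with coefficients $\mathbf{b}=(sv_1,sv_2,Rv_3)$. Hence
$|\nabla f|^2=|\mathbf{b}|^2-f^2$, and the Hessian of $f$ is $-f$ times
the metric of the sphere. Since $\partial_\phi$ is a Killing vector, it
follows that
\[
\dv A=2f,\qquad A(K)=2fK,\qquad
K=|\mathbf{b}|^2-f^2-2af_\phi+a^2\sin^2\vartheta .
\]
In particular $K_\phi=2(af_\perp-ff_\phi)$, while $P_\phi=af_\perp$. As
$|\mathbf{b}|\leq s$, we also have
\[
J:=2P-K=\Sigma+s^2-|\mathbf{b}|^2+f^2>f^2 .
\]
Substituting in (\ref{CH}), and using $P+af_\phi=s^2$, we obtain
\begin{align*}
C&=RJ+MK>0,\\
H&=-a^2f_\perp J+2s^2fP-\Delta fK=RJy+DfK .
\end{align*}
The Cauchy--Schwarz inequality, with $0\leq D\leq2MR$ and $f^2<J$, now
gives
\[
H^2\leq(y^2+DK)(R^2J^2+DKf^2)\leq w_0^2(R^2J^2+2MRJK)\leq w_0^2C^2 .
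\]
Since $w_0<w$, the cuts are untrapped by (\ref{theta}).
\end{proof}

\section{Superluminal travel requires the violation of the NEC}

\paragraph{Global conditions:}
We call the spacetime {\it admissible} if the following hold.
\begin{itemize}
\item[(H1)] The NEC is satisfied, that is,
$R_{\mu\nu}k^\mu k^\nu=8\pi T_{\mu\nu}k^\mu k^\nu\geq0$ for null $k$.
\item[(H2)] For each compact $\mathcal{K}\subset\B$, every inextendible
null half-geodesic contained in
$\overline{I^+(\mathcal{K})}\cap\overline{I^-(\mathcal{K})}$ is complete.
\item[(H3)] At least one exterior event lies on no CTC.
\end{itemize}
Condition (H2) excludes singularities that can be both influenced and seen
from outside. It holds in every null geodesically complete spacetime. It
also holds in every globally hyperbolic spacetime, where the set in
question is compact and imprisons no inextendible causal curve. Black
holes are thus allowed. Some such condition is necessary. The familiar
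construction in which the rims of two distant discs are deleted from
Minkowski spacetime, and their faces are cross-identified, gives a static
shortcut with no curvature.

\paragraph{General considerations:}
We use two standard facts. Neither requires a causality condition.
\begin{itemize}
\item[(F1)] If $S$ is closed, each point of $\partial I^+(S)\setminus S$
is the future end of a null geodesic in $\partial I^+(S)$, which either is
past inextendible or starts on $S$ (\cite{Wald}, Theorem~8.1.6).
\item[(F2)] A causal curve from a spacelike submanifold $S$ to a point
outside $I^+(S)$ is a null geodesic normal to $S$, with no focal point of
$S$ before its end (\cite{ONeill}, Theorem~10.51).
\end{itemize}
Let $u$ be a barrier. For real $c$, the earliest arrival from $S_c$ is
\[
c_*=\inf\{u(z):z\in I^+(S_c)\cap\B\} .
\]
The next two lemmas use nothing about the exterior except (P1) and (P2).

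\begin{lemma}\label{ray}
Suppose that $-\infty<c_*<c$. Then there is a null geodesic
$\gamma\subset\partial I^+(S_c)$ which ends at a point $q\in S_{c_*}$
along the outgoing normal, and has no focal point of $S_{c_*}$ in its
interior. Either $\gamma$ is past inextendible, or it starts at a point
$p\in S_c$ along the ingoing normal and
\begin{equation}\label{focusing}
\int_\gamma R_{\mu\nu}k^\mu k^\nu\,d\lambda\leq
E_p\,\theta_-(p)-E_q\,\theta_+(q)<0 .
\end{equation}
Here $\lambda$ is an affine parameter, $k=d\gamma/d\lambda$, and
$E=-g(k,\partial_t)$.
\end{lemma}

\begin{proof}
Put $F=I^+(S_c)$. A timelike curve from $S_c$ to a point of $\E$ has
$u\geq c_*$ at its last point on $\B$, and $u$ increases afterwards. So
$u\geq c_*$ on $F\cap\E$. The same holds on $\overline F\cap\E$, because
$I^+(\overline F)\subset F$.

Since the cuts are compact, there is a point
$q\in\overline F\cap S_{c_*}$. Since $F$ is open, (P1) shows that it does
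not meet $S_{c_*}$. Hence $q\in\partial F$, and
\begin{equation}\label{disjoint}
\overline F\cap I^-(S_{c_*})=\emptyset .
\end{equation}
Take $\gamma$ from (F1). By (\ref{disjoint}) and the time reverse of (F2),
it is normal to $S_{c_*}$ and has no interior focal point of that surface.
It is outgoing at $q$. Otherwise its points just before $q$ would lie in
$\overline F\cap\E$ and have $u<c_*$.

Suppose that $\gamma$ starts at $p\in S_c$. By (F2) it is normal to $S_c$
and has no interior focal point of $S_c$. If it were outgoing at $p$, its
first return to $\B$ would have $u>c$. That point would lie in $F$ by
(P1), whereas $\gamma\subset\partial F$. Thus $\gamma$ is ingoing at $p$.

Near an interior point $z$ of $\gamma$, the two normal congruences sweep
out smooth null hypersurfaces $N_1\subset J^+(S_c)$ and
$N_2\subset J^-(S_{c_*})$. Write $N_i=\{\varphi_i=0\}$, with
$\operatorname{grad}\varphi_i=-k$ at $z$. By (\ref{disjoint}),
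$\varphi_2\geq0$ on $N_1$ near $z$, with equality at $z$. The Hessian of
$\varphi_2-\varphi_1$ is therefore nonnegative on $T_zN_1$. Its trace over
the two transverse directions gives $\theta_1(z)\geq\theta_2(z)$ for the
expansions of $N_1$ and $N_2$. Both congruences are twist free, so the
Raychaudhuri equation gives
\[
\theta_1(z)\leq E_p\theta_-(p)-\int_p^zR_{\mu\nu}k^\mu k^\nu d\lambda,
\qquad
E_q\theta_+(q)\leq\theta_2(z)-\int_z^qR_{\mu\nu}k^\mu k^\nu d\lambda .
\]
Adding these inequalities proves (\ref{focusing}).
\end{proof}

\paragraph{Closed timelike curves:}
In the presence of CTCs an earliest arrival need not exist, since a signal
might gain time on every passage through the body. We rule this out by
first running the argument backwards from the remote past.

\begin{lemma}\label{monotone}
Let $u$ be a barrier in an admissible spacetime. If $p,q\in\B$ and
$q\in J^+(p)$, then $u(q)\geq u(p)$.
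\end{lemma}

\begin{proof}
First, $-\infty<c_*<c$ is impossible. Indeed, (\ref{focusing})
contradicts (H1). If instead $\gamma$ is past inextendible, it is past
complete by (H2), applied to $\mathcal{K}=S_c\cup S_{c_*}$. The congruence
normal to $S_{c_*}$ converges towards the past at $q$. By (H1) and the
Raychaudhuri equation it reaches a focal point in finite affine length,
contrary to Lemma~\ref{ray}.

The hypotheses are symmetric under time reversal. So we also know that if
$u$ is bounded above on $I^-(S_{c'})\cap\B$, then $u\leq c'$ there.

Let $p_0\in\E$ lie on no CTC. By (P2) there are $c_1$ and $c_2$ such that
\[
\B\cap\{u\leq c_1\}\subset I^-(p_0),\qquad
\B\cap\{u\geq c_2\}\subset I^+(p_0).
\]
No timelike curve runs from the second set to the first. For each
$c'\leq c_1$ we therefore have $u<c_2$ on $I^-(S_{c'})\cap\B$, and hence
$u\leq c'$ there. Now let $c$ be arbitrary. If $z\in I^+(S_c)\cap\B$ has
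$u(z)\leq c_1$, the choice $c'=u(z)$ gives $c\leq u(z)$. Thus
$c_*\geq\min(c,c_1)>-\infty$, and the first paragraph gives $c_*\geq c$.

Take $c=u(p)$. Points of $\B$ just to the future of $q$ lie in
$I^+(S_c)$, so $u(q)\geq c$.
\end{proof}

\paragraph{The superluminal theorem:}
Let a signal from $p$ to $q$ in an admissible spacetime meet $\B$, first
at $p'$ and last at $q'$. Lemmas~\ref{tilted} and~\ref{monotone} give
$t_{q'}-t_{p'}\geq\vv\cdot(\X_{q'}-\X_{p'})$ whenever $|\vv|<1$. Hence
$t_{q'}-t_{p'}\geq|\X_{q'}-\X_{p'}|$. Apply (\ref{outside}) before $p'$
and after $q'$, and use the triangle inequality. A signal that misses $\B$
is covered by (\ref{outside}) alone. We have proved the following.

\begin{theorem}\label{main}
In an admissible spacetime with a Kerr--Newman exterior satisfying
(\ref{range}), every signal has $T\geq L$. A signal that meets the tube
has
\begin{equation}\label{bound}
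T\geq L+\tau(r_p)+\tau(r_q).
\end{equation}
\end{theorem}

Thus, in the absence of naked singularities, a single superluminal signal
implies either that the NEC is violated or that every exterior event lies
on a CTC. The case $M=0$ covers any warp drive or Krasnikov tube whose
curved region stays within a bounded part of space, whether or not the
generic condition holds.

\subsection{Exteriors without symmetry}\label{sec:stable}

A real body has higher multipoles and may radiate. A positive mass leaves
room for both. In this subsection $\E=\{|\X|\geq R\}$, and $g_M$ is the
Schwarzschild metric in isotropic Cartesian coordinates $(t,\X)$, which
are also used to define $L$.

\begin{theorem}\label{stable}
There is a universal constant $\delta>0$ with the following property.
Suppose that $0<M\leq\delta R$, and that on $\E$ the metric is $g=g_M+h$,
with
\[
|h_{\mu\nu}|+|\X|\,|\partial_\alpha h_{\mu\nu}|\leq\delta M/|\X| .
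\]
If the spacetime is admissible, every signal has $T\geq L$.
\end{theorem}

\begin{proof}
For small $\delta$, (P1) and (P2) hold. It suffices to show that
$u=t-\n\cdot\X$ is a barrier for every unit vector $\n$. Then
Lemma~\ref{monotone}, and the monotonicity of $u$ in $\E$, give
$T\geq\n\cdot(\X_q-\X_p)$.

With $m=M/|\X|$, the norm of $du$ in $g_M$ is
\[
-\Big(\frac{1+m/2}{1-m/2}\Big)^2+(1+m/2)^{-4}\leq-2m .
\]
The perturbation changes it by $O(\delta m)$, so $du$ remains timelike.

Now scale to $R=1$, so that $m=M$ on $\B$. Let $\hat g$, $\hat\nabla$ and
$\mathrm{II}$ be the metric, connection and outward second fundamental
form of $\B$. Define
\[
Z=-\hat g^{ij}u_iu_j,\qquad \Pi^{ij}=Z\hat g^{ij}+u^iu^j,\qquad
\mathcal{C}=\Pi^{ij}\mathrm{II}_{ij},\qquad
\mathcal{H}=\Pi^{ij}\hat\nabla_i\hat\nabla_ju .
\]
If $N$ is the outward unit normal, then $k_\pm=-\hat\nabla u\pm\sqrt Z N$.
The inverse metric of the cut is $\Pi/Z$. Therefore
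$\theta_\pm=(\pm\sqrt Z\,\mathcal{C}-\mathcal{H})/Z$, and the cut is
untrapped when $\mathcal{C}>0$ and $\Psi:=Z\mathcal{C}^2-\mathcal{H}^2>0$.

Both $\mathcal{C}$ and $\Psi$ are smooth functions of the unit vectors
$\n,\X$, and of $(g_{\mu\nu},\partial_\alpha g_{\mu\nu})$ near their
Minkowski values. In Minkowski spacetime $\mathcal{C}=1+(\n\cdot\X)^2$. So
$\mathcal{C}\geq1/2$ for both $g$ and $g_M$, when $\delta$ is small.

For $g_M$ the areal radius of the tube is $(1+m/2)^2$. The cut is thus
that of Lemma~\ref{tilted}, with $v=(1+m/2)^{-2}$. Comparison with
(\ref{inverse}) and (\ref{theta}) gives $Z=w^2/(\Delta\Sigma)$ and
$\mathcal{H}^2/(Z\mathcal{C}^2)=H^2/(wC)^2$. By (\ref{margin}), for small
$m$,
\[
\Psi(g_M)\geq Z\mathcal{C}^2\Big(1-\frac{w_0^2}{w^2}\Big)
=(1-v^2)\frac{s^2}{\Delta}\,\mathcal{C}^2\geq\frac m4 .
\]
Since $\Psi(g)-\Psi(g_M)=O(\delta m)$, with a universal constant, we have
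$\Psi(g)>0$ for small $\delta$.
\end{proof}

In particular, if $M>0$ and $h=O(|\X|^{-2})$, $\partial h=O(|\X|^{-3})$
uniformly in time, the theorem applies to every sufficiently large tube.
This is the usual falloff of a stationary isolated body. The travel-time
conclusion of \cite{VBL} therefore holds, for distant endpoints, however
strong the field is inside.

\subsection{The amount of exotic matter}

Lemma~\ref{ray} uses no energy condition, so it also measures the
violation needed for a given speed. For a particular family of static
corridors, bounds of this kind were recently obtained in \cite{Lobo26}.

\begin{theorem}\label{anec}
Let the spacetime be globally hyperbolic, with a Schwarzschild exterior
and $R\geq3M\geq0$. Suppose that some signal has $T<vL$, where $0\leq v<1$.
Then there is a complete null geodesic, which comes from infinity with
energy $E_{\rm in}$, crosses the body, and returns to infinity with energy
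$E_{\rm out}$, such that
\[
\int_{-\infty}^{\infty}T_{\mu\nu}k^\mu k^\nu\,d\lambda\leq
-\frac{1-v}{4\pi R}\,(E_{\rm in}+E_{\rm out}).
\]
\end{theorem}

\begin{proof}
Choose $\vv$ of length $v$ along $\X_q-\X_p$. Then $u=t-\vv\cdot\X$ is
smaller at $q$ than at $p$. It must therefore decrease between the first
and last points of the signal on $\B$, so $c_*<c$ for some $c$. By (P2)
and the stationarity of $\E$, we have $S_c\subset I^+(p_0)$ for some
$p_0\in\B$. As there are no CTCs, $I^+(S_c)$ misses $I^-(p_0)$, and so
$c_*>-\infty$. The geodesic of Lemma~\ref{ray} lies in the compact set
$J^+(S_c)\cap J^-(S_{c_*})$. It cannot be past inextendible, and hence
satisfies (\ref{focusing}).

Here $\Sigma=s^2=P=R^2$ and $w^2=R^4-R(R-2M)K$. By (\ref{margin}),
$w\leq R^2$ and $w_0\leq vR^2$, so that
\[
w-w_0=\frac{(1-v^2)R^4}{w+w_0}\geq(1-v)R^2 .
\]
Also $C=2R^3-(R-M)K\geq2w^2/R$, because $R\geq3M$. Equation (\ref{theta})
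gives $|\theta_\pm|\geq2(1-v)/R$. Finally, the potential $(1-2M/r)/r^2$
decreases for $r\geq3M$. Both ends of the geodesic therefore continue to
infinity through vacuum, and add nothing to the integral.
\end{proof}

\section{The Shapiro delay and applications}

From now on the spacetime is admissible and the exterior is Schwarzschild,
with $m=M/R\in(0,1/2)$. Bending the cuts improves (\ref{bound}).

Let a signal from $p$ to $q$ meet the tube. Choose a unit vector $\n$ with
$\X_q-\X_p=L\n$, and put $x=\n\cdot\X/r$ and $\sigma=1-x^2$. Note that
$x_q\geq x_p$. Let $\psi$ be smooth and even on $[-1,1]$, and let
$\chi(x)=\int_0^x\psi$. For $0<v\leq1$, define
\[
u_\pm=t-v\,[\,rx+M\chi(x)\pm2M\ln(r/R)\,] .
\]
These two functions agree on $\B$. Suppose that they are barriers. Use
$u_-$ up to the first contact with $\B$, Lemma~\ref{monotone} up to the
last contact, and $u_+$ afterwards. This gives $u_+(q)\geq u_-(p)$. When
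$v=1$, or in the limit $v\to1$, it reads
\begin{equation}\label{shapiro}
T\geq L+2M\ln\frac{r_pr_q}{R^2}+M[\chi(x_q)-\chi(x_p)] .
\end{equation}

\subsection{The choice of barrier}

Put $m'=M/r$. The norm of $du_\pm$ is at most
\[
-\frac1{1-2m'}+(1-2m')(|x|+2m')^2+\sigma(1+m'\psi)^2 .
\]
Since $(1-2m')^{-1}>1+2m'+4m'^2$, this is negative provided that
\begin{equation}\label{condA}
2[(1-x)^2-\sigma\psi]+m'(8x-\sigma\psi^2)\geq0
\qquad(0\leq x\leq1,\ \ 0<m'\leq m).
\end{equation}

The cuts have $df/dx=R\kappa$, with $\kappa=v(1+m\psi)$. In
Lemma~\ref{expansion} we then have $A=-R\kappa\sigma\partial_x$,
$K=R^2\kappa^2\sigma$ and $\dv A=-R(\sigma\kappa)'$. It follows that
$w^2=R^4Z$, $C=R^3\hat C$ and $H=R^5\hat H$, where
\[
Z=1-(1-2m)\kappa^2\sigma,\qquad \hat C=1+Z-m\kappa^2\sigma,\qquad
\hat H=x\kappa(1+Z)-\sigma\kappa' .
\]
The cuts are untrapped if
\begin{equation}\label{condB}
\hat C>0,\qquad Z\hat C^2>\hat H^2 .
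\end{equation}

\paragraph{Arbitrary compactness:}
Take $\psi=\sigma/4$ and $v<1$. For $0\leq x\leq1$,
\[
(1-x)^2-\sigma\psi=\tfrac14(1-x)^3(3+x),\qquad
\sigma\psi^2\leq\tfrac12(1-x)^3,
\]
which proves (\ref{condA}). To check (\ref{condB}), set
\[
\mu=m\sigma<\tfrac12,\qquad \kappa_1=1+\frac\mu4,\qquad
\beta=\kappa_1^2+\frac1{2\kappa_1},\qquad Y=1+Z+\frac{\mu}{2\kappa_1}.
\]
As $v<1$ and $\kappa_1\geq1$, we have
\[
Z-x^2\kappa^2=1-v^2\kappa_1^2(1-2\mu)
>\mu\Big(2\kappa_1^2-\frac{1+\kappa_1}{4}\Big)\geq\mu\beta .
\]
Thus $0<Z\leq1$, and $Y\geq2Z$. Moreover $\hat H=x\kappa Y$, and
$\hat C\geq Y-\mu\beta=1+Z-\mu\kappa_1^2>0$. Therefore
\[
\hat H^2<(Z-\mu\beta)Y^2\leq ZY^2-2\mu\beta ZY\leq Z(Y-\mu\beta)^2
\leq Z\hat C^2 .
\]

\paragraph{Weak exterior field:}
Take $v=1$ and fix $\psi$. As $m\to0$, we have
$Z=x^2+2m\sigma(1-\psi)+O(m^2)$ and $\hat C\to1+x^2$. Uniformly in $x$,
\begin{equation}\label{linear}
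Z\hat C^2-\hat H^2=2m(1+x^2)\,[\,\sigma-(1+x^2)\psi+\sigma x\psi'\,]
+O(m^2).
\end{equation}
The bracket vanishes for $\psi_0=(1-|x|)/(1+|x|)$. To obtain a smooth
profile with a strict inequality, fix $0<\delta<1/2$ and take
\[
\psi=\frac{1-\sqrt{x^2+\eta^2}}{1+\sqrt{x^2+\eta^2}}-\delta .
\]
As $\eta\to0$, we have $\psi\to\psi_0-\delta$ and $x\psi'\to x\psi_0'$,
both uniformly. Fix $\eta>0$ so small that the bracket is at least
$\delta/2$ and $\psi_0-2\delta\leq\psi\leq\psi_0-\delta$. Then
(\ref{condB}) holds for small $m$. On $[0,1]$ we have
$(1-x)^2-\sigma\psi\geq\delta\sigma$ and $|\psi|\leq1$, so (\ref{condA})
holds when $m\leq2\delta$. The primitive of $\psi$ differs from that of
$\psi_0$ by at most $2\delta$. The two choices of $\psi$ prove the
following.

\begin{theorem}\label{delay}
Consider any signal that meets the tube in an admissible spacetime with a
Schwarzschild exterior.

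(a) For all $R>2M>0$, (\ref{shapiro}) holds with $\chi(x)=x/4-x^3/12$.

(b) For every $\varepsilon>0$ there is $m_\varepsilon>0$, depending only
on $\varepsilon$, such that if $0<M/R\leq m_\varepsilon$, then
\begin{equation}\label{sharp}
T\geq L+2M\ln\frac{r_pr_q}{R^2}+M[\chi_0(x_q)-\chi_0(x_p)]-\varepsilon M,
\end{equation}
where $\chi_0(x)=2\operatorname{sgn}(x)\ln(1+|x|)-x$.
\end{theorem}

Part (b) is attained, to first order in $M$, by grazing signals. Take a
straight segment tangent to the sphere $r=R$, with $x_p<0<x_q$, and
traverse it at the local speed of light. Along it,
$dt/d\ell=1+(1+x^2)M/r+O(M^2/r^2)$. Integration gives Shapiro's formula
\cite{Shapiro},
\[
T=L+2M\ln\frac{r_pr_q(1+|x_p|)(1+x_q)}{R^2}-M(|x_p|+x_q)+O(M^2/R).
\]
Up to the last term, this is the right side of (\ref{sharp}) with
$\varepsilon=0$. Hence no fixed positive multiple of $M$ can be added to
that bound.

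\subsection{The crossing time of a sphere}\label{sec:cross}

Let $T_{\min}$ be the infimum, over all admissible interiors, of the time
needed to signal between antipodal points of the tube. The bound of
\cite{CM}, for static and spherical interiors, is $2R$. Taking $x_q=1$ and
$x_p=-1$ in Theorem~\ref{delay} improves this, for all interiors.

For an upper bound we smooth the de Sitter interior considered in
\cite{CM}. Take
\[
g=-\Big(1-\frac{2\mathcal{M}}{r}\Big)dt^2
+\Big(1-\frac{2\mathcal{M}}{r}\Big)^{-1}dr^2+r^2d\Omega^2,\qquad
\mathcal{M}(r)=4\pi\int_0^r\rho\,r^2dr,
\]
with $\mathcal{M}(R)=M$. Let $\rho$ be smooth, nonincreasing, constant
near the centre and zero for $r\geq R$. The pressures are $p_r=-\rho$ and
$p_\perp=-\rho-r\rho'/2$, so the WEC holds. When $\rho$ is close to a step
function there is no horizon, and the spacetime is globally hyperbolic.
The radial crossing time then approaches
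\[
2\int_0^R\frac{dr}{1-2Mr^2/R^3}\leq2R+\frac{4M}{3(1-2m)} .
\]
We conclude that
\begin{equation}\label{cross}
\frac13\leq\frac{T_{\min}-2R}{M}\leq\frac{4}{3(1-2m)},\qquad
\liminf_{m\to0}\frac{T_{\min}-2R}{M}\geq4\ln2-2>0.77 .
\end{equation}

\subsection{Application to the Gao--Wald theorem}

As in \cite{GW}, call a signal from $p$ to $q$ {\it fastest} if
$q\notin I^+(p)$. The focal length of a gravitational lens is of order
$R^2/M$. We show that this scale governs fastest signals for every
admissible interior.

\begin{theorem}\label{radius}
In an admissible spacetime with a Schwarzschild exterior, $R>2M>0$, no
fastest signal with $r_p,r_q\geq20R^2/M$ meets the tube. For every
$M/R\leq1/10$, the statement is false if $20$ is replaced by $1/3$.
\end{theorem}

\begin{proof}
Put $r_0=20R^2/M$ and $b=6R$, so that $b>12M$ and $b/r_0<0.15$. Follow, at
the local speed of light, the shortest Euclidean path from $\X_p$ to
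$\X_q$ within $r\geq b$. Along it,
\[
\frac{dt}{d\ell}\leq\frac1{1-2M/r}\leq1+\frac{2M}{r}+\frac{4.8M^2}{r^2}.
\]
The path has two straight pieces, possibly joined by an arc on $r=b$. (If
it is a single segment, divide it at the point nearest the origin.) On
each straight piece $r^2\geq b^2+\ell^2$, with $\ell$ measured from the
inner end. On these pieces together, the time exceeds the length by at
most
\[
2M\ln\frac{4r_pr_q}{b^2}+\frac{4.8\pi M^2}{b}
<2M\ln\frac{4r_pr_q}{b^2}+1.3M .
\]

Suppose that the arc is present. For an obstacle of radius $b'\leq b$, its
angle $\alpha(b')$ is at most $2\arcsin(b'/r_0)\leq2.02\,b'/r_0$. On the
arc, the time exceeds the length by at most $2.4M\alpha(b)<0.8M$. The
total length is
\[
\sqrt{r_p^2-b'^2}+\sqrt{r_q^2-b'^2}+b'\alpha(b').
\]
It equals $L$ when the obstacle first touches the segment, and its
derivative in $b'$ is $\alpha(b')$. At $b'=b$ it therefore exceeds $L$ by
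at most $1.01\,b^2/r_0<1.9M$.

In either case the detour takes less than
\[
L+2M\ln\frac{r_pr_q}{R^2}-4M\ln3+4M .
\]
By (\ref{bound}), it reaches $\X_q$ strictly before any signal that meets
the tube. Such a signal has $q\in I^+(p)$ and is not fastest.

For the last claim, use the interior of Section~\ref{sec:cross}. When
$m\leq1/10$ its crossing time can be made less than $2R+2M$. Take
antipodal endpoints at radius $r_1=R^2/(3M)$. The radial signal takes less
than
\[
2r_1+4M\ln\frac{r_1-2M}{R-2M}+2M<2r_1+4M\ln\frac{r_1}{R}+3M .
\]
Now consider an exterior path with least radius $b\geq R$. Here
$\alpha(b')=2\arcsin(b'/r_1)\geq2b'/r_1$, so its length is at least
$2r_1+b^2/r_1$. By (\ref{outside}) it takes at least
$2r_1+b^2/r_1+4M\ln(r_1/b)$. This expression increases for $b\geq R$, and
at $b=R$ it equals the right side above. The fastest signal, which exists
by global hyperbolicity, must therefore enter the body.
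\end{proof}

\section{Conclusion}

The field outside a body limits how quickly anything can cross it. With a
Kerr--Newman exterior and no naked singularities, superluminal travel
requires a violation of the NEC, unless every exterior event already lies
on a CTC. This is a version of Olum's conclusion for bodies with mass,
spin and charge, without the generic condition, and with CTCs permitted as
proposed in \cite{LC}. Unlike Olum's local criterion, it requires control
of the exterior for all time.

Two questions remain. The delay bound is optimal for grazing signals, but
for antipodal ones (\ref{cross}) only places the weak-field constant
between $4\ln2-2$ and $4/3$. Also, Theorem~\ref{stable} does not cover
bodies that radiate a large part of their mass. By Lemma~\ref{monotone},
the latter problem can be approached by constructing barriers in the
radiating exterior, without any analysis of the interior.

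\begin{thebibliography}{99}
\bibitem{Alcubierre} M. Alcubierre, Class. Quantum Grav. {\bf 11}, L73
(1994).
\bibitem{Krasnikov} S. V. Krasnikov, Phys. Rev. D {\bf 57}, 4760 (1998).
\bibitem{Everett} A. E. Everett and T. A. Roman, Phys. Rev. D {\bf 56},
2100 (1997).
\bibitem{SSV} J. Santiago, S. Schuster and M. Visser, Phys. Rev. D
{\bf 105}, 064038 (2022).
\bibitem{BBV} H. Barzegar, T. Buchert and Q. Vigneron, ``General
formalism, classification, and demystification of the current warp-drive
spacetimes'', arXiv:2602.16495.
\bibitem{BM} A. Bobrick and G. Martire, Class. Quantum Grav. {\bf 38},
105009 (2021).
\bibitem{Fuchs} J. Fuchs, C. Helmerich, A. Bobrick, L. Sellers,
B. Melcher and G. Martire, Class. Quantum Grav. {\bf 41}, 095013 (2024).
\bibitem{Olum} K. D. Olum, ``Superluminal travel requires negative
energies'', Phys. Rev. Lett. {\bf 81}, 3567 (1998).
\bibitem{LC} F. Lobo and P. Crawford, ``Weak energy condition violation
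and superluminal travel'', arXiv:gr-qc/0204038.
\bibitem{SS} B. Shoshany and B. Snodgrass, ``Warp drives and closed
timelike curves'', arXiv:2309.10072.
\bibitem{GW} S. Gao and R. M. Wald, ``Theorems on gravitational time delay
and related issues'', Class. Quantum Grav. {\bf 17}, 4999 (2000).
\bibitem{VBL} M. Visser, B. A. Bassett and S. Liberati, ``Superluminal
censorship'', Nucl. Phys. B Proc. Suppl. {\bf 88}, 267 (2000).
\bibitem{PSW} R. Penrose, R. D. Sorkin and E. Woolgar,
arXiv:gr-qc/9301015.
\bibitem{BCLMT} B. Bucciotti, P. Creminelli, A. Longo, W. P. McBlain and
E. Trincherini, ``On the asymptotic causal structure in gravitational
EFTs'', arXiv:2605.00089.
\bibitem{CM} B. Cabrera Palmer and D. Marolf, ``On fast travel through
spherically symmetric spacetimes'', arXiv:gr-qc/0211045.
\bibitem{Krasnikov2} S. Krasnikov, ``The quantum inequalities do not
forbid spacetime shortcuts'', arXiv:gr-qc/0207057, Appendix.
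\bibitem{Galloway96} G. J. Galloway, Class. Quantum Grav. {\bf 13}, 1471
(1996).
\bibitem{CGS} P. T. Chru\'sciel, G. J. Galloway and D. Solis,
``Topological censorship for Kaluza--Klein space-times'',
arXiv:0808.3233.
\bibitem{Tipler} F. J. Tipler, Phys. Rev. Lett. {\bf 37}, 879 (1976).
\bibitem{Hawking} S. W. Hawking, Phys. Rev. D {\bf 46}, 603 (1992).
\bibitem{Carter} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968).
\bibitem{Wald} R. M. Wald, {\it General Relativity} (University of Chicago
Press, 1984).
\bibitem{ONeill} B. O'Neill, {\it Semi-Riemannian Geometry} (Academic
Press, 1983).
\bibitem{Lobo26} F. S. N. Lobo, ``Intrinsic spatial-strain shortcuts in
general relativity'', arXiv:2610.09143.
\bibitem{Shapiro} I. I. Shapiro, Phys. Rev. Lett. {\bf 13}, 789 (1964).
\end{thebibliography}

\end{document}
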